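\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\el}{endol}
\newcommand{\Mod}{\hbox{-}\mathrm{Mod}}
\newcommand{\fmod}{\hbox{-}\mathrm{mod}}
\newcommand{\Ort}{\mathcal{O}}

\title{\bf\Large Generic bricks over algebras which are not strictly wild}
\author{Claude}
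\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\Lambda$ be a finite-dimensional algebra over an algebraically closed field $k$. We show that exactly one of the following holds: $\Lambda$ is strictly wild, or every generic brick has endomorphism algebra $k(x)$ and arises from a rational one-parameter family of pairwise orthogonal bricks. We deduce that $\Lambda$ is brick-tame if and only if it has finitely many generic bricks of each endolength.
\end{abstract}

\section{Introduction}

In this paper $k$ is an algebraically closed field and $\Lambda$ is a finite-dimensional $k$-algebra, not necessarily tame. We write $\Lambda\Mod$ for the category of all left $\Lambda$-modules and $\Lambda\fmod$ for that of the finite-dimensional ones. ``Almost all'' means all but finitely many.

The \emph{endolength} $\el(G)$ of a module $G$ is its length over $\End_\Lambda(G)$. An infinite-dimensional indecomposable module of finite endolength is \emph{generic}. A \emph{brick} is a module whose endomorphism algebra is a division algebra, and a \emph{generic brick} is a module which is both generic and a brick. We impose no condition on this division algebra. Two modules are \emph{orthogonal} if there is no non-zero morphism between them in either direction.

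A \emph{realization} of a generic module $G$ over a rational algebra $\Gamma=k[x]_f$ is a $\Lambda$-$\Gamma$-bimodule $M$, free of rank $\el(G)$ over $\Gamma$, with $M\otimes_\Gamma k(x)\cong G$. Its \emph{fibres} are the modules $M(\lambda)=M/M(x-\lambda)$, for $f(\lambda)\neq0$. The first item below is due to Crawley-Boevey \cite{CB2}, and the second one is the main theorem of Bautista, P\'erez and Salmer\'on \cite{BPS}.

\begin{theorem}[\cite{CB2}, \cite{BPS}]\label{T:tame}
Let $\Lambda$ be tame and let $G$ be a generic $\Lambda$-module.
\begin{enumerate}
\item We have $\End_\Lambda(G)/\rad\End_\Lambda(G)\cong k(x)$, and $G$ has a realization $M$ over a rational algebra.
\item $G$ is a brick if and only if infinitely many fibres $M(\lambda)$ are bricks.
\end{enumerate}
\end{theorem}

Both items were obtained by reduction of bocses. The second one was motivated by the work of Mousavand and Paquette on biserial algebras \cite{MP1}. Schlegel \cite{S} has recently given another proof of it, using the Ziegler spectrum, and has also related generic bricks to families of bricks when the Krull--Gabriel dimension is defined. For the surrounding conjectures, see \cite{MP2} and \cite{MP3}.

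Over a wild algebra, a generic module need not have a realization at all. Our purpose is to find exactly those algebras whose generic bricks are still described by one-parameter families. Recall that $\Lambda$ is \emph{strictly wild} if some $\Lambda$-$k\langle x,y\rangle$-bimodule, free of finite rank on the right, induces a full and faithful functor $k\langle x,y\rangle\fmod\to\Lambda\fmod$. Tame algebras are not strictly wild \cite{D}. Neither are many wild ones, for instance the tensor product of a tame algebra with any finite-dimensional commutative local algebra.

\begin{theorem}\label{T:main}
Assume that $\Lambda$ is not strictly wild. For a generic $\Lambda$-module $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is a brick;
\item $\End_\Lambda(G)\cong k(x)$;
\item $G$ has a realization over a rational algebra whose fibres are pairwise orthogonal bricks.
\end{enumerate}
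If, on the contrary, $\Lambda$ is strictly wild, then every division $k$-algebra other than $k$ which is finitely generated as a division algebra is the endomorphism algebra of a generic brick.
\end{theorem}

Bricks of finite endolength correspond to ring epimorphisms into simple artinian rings, which are the points of Ringel's spectrum \cite{R2}. In these terms, $\Lambda$ is not strictly wild if and only if the target of every such epimorphism is a matrix algebra over $k$ or over $k(x)$.

The orthogonality in the third item cannot be omitted, see (\ref{E:twist}). The next statement describes what happens without it, and it contains (\ref{T:tame})(2).

\begin{theorem}\label{T:fibre}
Assume that $\Lambda$ is not strictly wild, and let $G$ be a generic module with a realization having at least one fibre which is a brick. Then $G$ has a finite filtration whose factors are all isomorphic to one generic brick $H$. If, outside a finite set of parameters, distinct fibres of $H$ have no extensions between them, then $G\cong H$. This condition holds whenever $\Lambda$ is tame.
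\end{theorem}

Crawley-Boevey proved in \cite{CB2} that an algebra is tame if and only if it has finitely many generic modules of each endolength. We obtain the analogue for bricks. Call $\Lambda$ \emph{brick-tame} if, for each $d$, almost all bricks of dimension $d$ occur in finitely many families parametrized by affine curves, compare \cite{BD} and \cite{CC}. We do not require these curves to be rational.

\begin{corollary}\label{C:tame}
A finite-dimensional $k$-algebra is brick-tame if and only if, for each $d$, it has only finitely many generic bricks of endolength $d$, up to isomorphism.
\end{corollary}

The main point is to show that a generic brick $G$, whose endomorphism algebra is a priori an arbitrary division algebra, comes from a curve. We use induction on the endolength, and no bocses. The hypothesis on $\Lambda$ enters through one fact: a finite-dimensional brick cannot have extensions, in the same direction, with five bricks orthogonal to it and to each other. We first show that $G$ is a directed union of finite-dimensional submodules $P$ for which $\Hom_\Lambda(P,G)$ is one-dimensional over $\End_\Lambda(G)$. The model for this is Ringel's construction of the generic module of a tame hereditary algebra from preprojective modules \cite{R3}. A pencil of morphisms between two such submodules gives a one-parameter family of modules, from which we recover $G$. Finally, these submodules behave like line bundles on the resulting curve, and the induction hypothesis, applied to a family of them, shows that the curve is rational.

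\section{Bimodules and their fibres}

In this section $\Lambda$ is arbitrary. Undecorated $\Hom$, $\End$ and $\Ext$ are taken over $\Lambda$. We denote by $\Add B$ the class of direct sums of copies of $B$, and by $\Ort(B)$ the full subcategory of $\Lambda\fmod$ formed by the modules orthogonal to $B$.

\begin{remark}\label{R:endofinite}
If $D$ is a division $k$-algebra, a $\Lambda$-$D$-bimodule $N$ \emph{is always assumed to be finite-dimensional over $D$}, with $k$ acting centrally. Its fully invariant $\Lambda$-submodules are subbimodules. Since $N$ has finite endolength, $\rad\End(N)$ is nilpotent. Moreover, $N$ is $\Sigma$-pure-injective and is a direct sum of modules with local endomorphism rings, see \cite[\S4]{CB3}. We will use the following consequences.
\begin{enumerate}
\item If $\rad\End(N)=0$, then $N$ is a direct sum of bricks, any two of which are isomorphic or orthogonal.
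\item $N^{(I)}$ is a direct summand of $N^I$. Hence $\Ext^1(X,N)=0$ implies $\Ext^1(X',N')=0$ whenever $X'$ and $N'$ have finite filtrations with factors in $\Add X$ and $\Add N$, respectively.
\item Suppose that $0\neq N\in\Add B$ for a brick $B$, and put $E=\End(B)^{op}$. Then $N\cong B\otimes_EV$, where $V$ is the $E$-$D$-bimodule $\Hom(B,N)$. Thus $\dim_DN=\el(B)\dim_DV$.
\end{enumerate}
\end{remark}

The next lemma adapts to bimodules the usual way of producing bricks from the radical of an endomorphism ring, as in \cite{As}.

\begin{lemma}\label{L:quotient}
Let $N$ be a $\Lambda$-$D$-bimodule and $W$ a module with $\Hom(N,W)\neq0$. Then $N$ has a non-zero quotient bimodule in $\Add B$, where $B$ is a brick cogenerated by $W$.
\end{lemma}

\begin{proof}
Take a quotient bimodule $N'$ of least dimension with $\Hom(N',W)\neq0$. As $J=\rad\End(N')$ is nilpotent, some non-zero morphism $N'\to W$ vanishes on $JN'$. Minimality gives $J=0$. The isotypic components of $N'$ are then fully invariant, so there is only one. The intersection of the kernels of all morphisms $N'\to W$ is fully invariant too, so it is zero.
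\end{proof}

\begin{notation}\label{N:fibres}
A \emph{function field} is a finitely generated field extension $K$ of $k$ of transcendence degree one. Let $N$ be a $\Lambda$-$K$-bimodule. A \emph{model} of $N$ consists of the coordinate ring $\Gamma$ of a smooth affine curve $C$ with function field $K$, and a $\Lambda$-$\Gamma$-subbimodule $M\subseteq N$, finitely generated over $\Gamma$, with $MK=N$. Then $M$ is projective over $\Gamma$, and it has fibres $M(\lambda)=M/M\mathfrak m_\lambda$, for $\lambda\in C$.

Two models agree at almost all points, so we write $N(\lambda)$ in statements about almost all fibres. Morphisms and exact sequences of bimodules specialize at almost all points. If $L$ is a finite extension of $K$ and $\nu$ lies over $\lambda$, then $(N\otimes_KL)(\nu)=N(\lambda)$. When a $\Lambda$-$L$-bimodule is viewed over $K$, its fibre at $\lambda$ is filtered by its fibres at the points over $\lambda$.

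The dual $N^*=\Hom_K(N,K)$ is a $\Lambda^{op}$-$K$-bimodule whose fibres are the $k$-duals $N(\lambda)^\vee$. For every module $X$ we have
\begin{equation}\label{E:tor}
\Ext^i(X,N)\cong\Hom_K(\Tor^\Lambda_i(N^*,X),K).
\end{equation}
Thus the condition $\Ext^i(X,N)=0$ on $X$ is preserved by directed unions. Also, if $N'$ is a bimodule over another function field, then $\Ext^i(N',N)=0$ if and only if $\Ext^i_{\Lambda^{op}}(N^*,N'^*)=0$.
\end{notation}

\begin{lemma}\label{L:generic}
Let $N$ and $N'$ be bimodules over function fields $K$ and $K'$, with models $M$ and $M'$ over curves $C$ and $C'$.
\begin{enumerate}
\item Let $X\in\Lambda\fmod$ and $i\geq0$. If $\Ext^i(X,N)\neq0$, then $\Ext^i(X,M(\lambda))\neq0$ for all $\lambda\in C$. Otherwise $\Ext^i(X,M(\lambda))=0$ for almost all $\lambda$. The same holds for $\Ext^i(-,X)$.
\item The set $\Sigma=\{(\lambda,\mu)\mid\Hom(M(\lambda),M'(\mu))\neq0\}$ is closed in $C\times C'$. We have $\Hom(N,N')=0$ if and only if $\Sigma$ lies in a finite union of sets $\{\lambda\}\times C'$ and $C\times\{\mu\}$.
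\end{enumerate}
\end{lemma}

\begin{proof}
(1): Projective resolutions of $X$ and $X^\vee$ give complexes of finitely generated projective $\Gamma$-modules which, tensored with a $\Gamma$-module $U$, compute $\Ext^i(X,M\otimes_\Gamma U)$ and $\Tor_i^\Lambda(X^\vee,M\otimes_\Gamma U)$. The $k$-dual of the latter is $\Ext^i(M\otimes_\Gamma U,X)$. Now apply the semicontinuity of ranks.

\noindent(2): Consider the finitely generated $\Gamma'\otimes_k\Gamma$-module $T=\Hom_{\Gamma'}(M',\Gamma')\otimes_\Lambda M$. By adjunction,
\begin{equation}\label{E:T}
\Hom(M\otimes_\Gamma U,M'\otimes_{\Gamma'}U')\cong\Hom_{\Gamma'}(T\otimes_\Gamma U,U').
\end{equation}
So $\Sigma$ is the support of $T$. Moreover, $\Hom(N,N')=0$ means that $K'\otimes_{\Gamma'}T\otimes_\Gamma K=0$, that is, that $T$ is annihilated by some $a'\otimes a\neq0$.
\end{proof}

\begin{definition}\label{D:curve}
Two bimodules $N$ and $N'$ over function fields are \emph{generically orthogonal} if some fibre of $N$ is orthogonal to some fibre of $N'$. By (\ref{L:generic}), this symmetric relation holds if and only if some fibre of $N$ lies in $\Ort(N')$, and then almost all fibres do. Orthogonal bimodules are generically orthogonal.

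A \emph{curve brick} is a generic brick whose endomorphism algebra is a function field. We regard it as a bimodule over this field.
\end{definition}

\begin{lemma}\label{L:tsen}
Let $K$ be a function field and $N\neq0$ a $\Lambda$-$K$-bimodule in $\Add B$, where $B$ is a brick. Then $B$ is finite-dimensional or a curve brick. Moreover, $N$ is filtered by bimodules $B\otimes_EL$, where $E=\End(B)$ and each $L$ is a finite field extension of $K$ containing a copy of $E$.
\end{lemma}

\begin{proof}
With the notation of (\ref{R:endofinite})(3), $E$ embeds in the matrix algebra $\End_K(V)$. By Kaplansky's theorem, $E$ is finite-dimensional over its centre $Z$. The $K$-subalgebra of $\End_K(V)$ generated by $Z$ is commutative and finite-dimensional, so $Z$ embeds in a finite extension of $K$. Thus $Z$ is $k$ or a function field, and $E=Z$ by Tsen's theorem. The filtration comes from a composition series of the $E\otimes_kK$-module $V$.
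\end{proof}

\begin{lemma}\label{L:criterion}
\begin{enumerate}
\item A curve brick $H$ has a model $M$ such that $M\otimes_\Gamma-:\Gamma\Mod\to\Lambda\Mod$ is full and faithful, and any model becomes such after a localization. In particular, almost all fibres of $H$ are pairwise orthogonal bricks in $\Ort(H)$. The dual $H^*$ is a curve brick.
\item Let $N$ be a bimodule over a function field $K$, indecomposable as a $\Lambda$-module. If almost all its fibres are pairwise orthogonal bricks, then $N$ is a brick.
\item If $M$ is a model of a $\Lambda$-$K$-bimodule $N$ and $X=M(\lambda)$ is a brick, then almost all fibres are bricks, and either $N\cong X\otimes_kK$ or $X\in\Ort(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Take $M'=M$ in (\ref{E:T}). Since $\End(H)=K$, the evaluation $T\to\Gamma$ induces an isomorphism $H^*\otimes_\Lambda H\cong K$. This shows that $H^*$ is a curve brick, and that the kernel of the evaluation is annihilated by some $a\otimes a\neq0$. After inverting $a$ we have $T\cong\Gamma$, and (\ref{E:T}) gives the assertion.

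\noindent(2): By (\ref{L:quotient}) and (\ref{L:tsen}), $N$ has a quotient bimodule $N'=B\otimes_EL$, with $B$ a brick and $\Hom(N',N)\neq0$. View $N'$ over $L$. By (\ref{L:generic})(2), there is a non-zero composition $N(\lambda)\twoheadrightarrow N'(\nu)\to N(\lambda')$, with $\lambda$ and $\lambda'$ outside any prescribed finite set. It must be an isomorphism, so $\el(B)=\dim_KN$. Hence $N=N'$, and $N\cong B$ by indecomposability.

\noindent(3): The first assertion is the semicontinuity of $\dim_k\End(M(\lambda))$. A non-zero morphism $X\to N$, multiplied by a suitable power of a uniformizer at $\lambda$, takes values in the localization of $M$ at $\lambda$ and has non-zero reduction $X\to X$. This reduction is invertible, so $X\otimes_kK\cong N$. If $\Hom(N,X)\neq0$, the same argument applies to $X^\vee$ and $N^*$.
\end{proof}

\section{Modules orthogonal to a curve brick}

\begin{remark}\label{R:simplification}
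We recall Ringel's process of simplification \cite[\S1]{R1}. Let $X_1,\dots,X_m,Y_1,\dots,Y_n$ be pairwise orthogonal bricks in $\Lambda\fmod$. Choose linearly independent elements in each $\Ext^1(X_i,Y_j)$, and take them as the arrows $i\to j$ of a bipartite quiver $Q$. A representation $V$ of $Q$, of any dimension, defines an extension of $\bigoplus_iX_i\otimes_kV_i$ by $\bigoplus_jY_j\otimes_kV_j$. This gives an exact, full and faithful tensor functor $kQ\Mod\to\Lambda\Mod$.

Strict wildness passes to the opposite algebra, and the five-subspace quiver is strictly wild. Hence, if $\Lambda$ is not strictly wild and $\mathcal S$ is a set of pairwise orthogonal finite-dimensional bricks, then for each $X\in\mathcal S$ there are at most four other $Y\in\mathcal S$ with $\Ext^1(X,Y)\neq0$, and at most four with $\Ext^1(Y,X)\neq0$.
\end{remark}

\begin{lemma}\label{L:wild}
If $\Lambda$ is strictly wild, then for each $r$ there is some $d$ such that every division $k$-algebra generated, as such, by $r$ elements is the endomorphism algebra of a brick of endolength $d$.
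\end{lemma}

\begin{proof}
Non-isomorphic simple $k\langle x,y\rangle$-modules of dimensions $a$ and $b$ have a space of extensions of dimension $ab$. So there are orthogonal bricks $X,Y\in\Lambda\fmod$ with $\dim_k\Ext^1(X,Y)>r$. Let $D$ be generated by $\delta_1,\dots,\delta_r$. Right multiplication by $1,\delta_1,\dots,\delta_r$ makes $(D,D)$ a representation of the Kronecker quiver with $r+1$ arrows, with endomorphism algebra $D$. By (\ref{R:simplification}), it gives a brick of endolength $\dim_kX+\dim_kY$.
\end{proof}

\begin{proposition}\label{P:orthogonal}
Assume that $\Lambda$ is not strictly wild and let $H$ be a curve brick. Then
$$\Ext^1(X,H)=0=\Ext^1(H,X),\quad\hbox{for all }X\in\Ort(H).$$
Moreover, $\Ort(H)$ is closed under kernels, cokernels and extensions.
\end{proposition}

\begin{proof}
We use induction on $\dim_kX$. Suppose that $X$ is a brick. Almost all fibres $H(\lambda)$ are bricks, orthogonal to $X$ and to each other. If one of the two groups were non-zero, the corresponding group would be non-zero for all these fibres, by (\ref{L:generic})(1). This contradicts (\ref{R:simplification}).

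If $X\neq0$ is not a brick, take a non-zero non-invertible endomorphism, with image $I$ and kernel $X'$. Then $I\in\Ort(H)$, so $\Ext^1(I,H)=0$ by induction. This gives $\Hom(X',H)=0$, so $X'\in\Ort(H)$. The assertion for $X$ follows from those for $X'$ and $I$.

Closure under extensions and images is clear. If $I$ is the image of a morphism in $\Ort(H)$, the vanishing of $\Ext^1(I,H)$ and $\Ext^1(H,I)$ shows that its kernel and its cokernel belong to $\Ort(H)$.
\end{proof}

\section{Lines in a generic brick}

In this section $\Lambda$ is again arbitrary, $G$ is a generic brick, and $D=\End(G)^{op}$.

\begin{definition}
For $X\in\Lambda\fmod$, put $h(X)=\dim_D\Hom(X,G)$, which is finite. We say that $X$ is \emph{$G$-torsion} if $h(X)=0$. An arbitrary module is \emph{$G$-torsion-free} if it has no non-zero finite-dimensional $G$-torsion submodule. We omit $G$ when it is understood.

Let $h_0$ be the least positive value of $h$. A \emph{line} of $G$ is a finite-dimensional submodule $P\subseteq G$ with $h(P)=h_0$. We say that $G$ is \emph{covered by lines} if each of its finite-dimensional submodules is contained in a line.
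\end{definition}

Lines exist: take the image of a non-zero morphism $X\to G$ with $h(X)=h_0$. Torsion-free modules are closed under submodules, products and direct limits.

\begin{lemma}\label{L:lines}
\begin{enumerate}
\item Every proper quotient of a line is torsion. Hence a non-zero morphism from a line to a torsion-free module is injective.
\item Suppose that $G$ is covered by lines. Then $h_0=1$. If $B$ is a torsion-free bimodule with $\Hom(G,B)=0$, then $\Hom(P,B)=0$ for all sufficiently large lines $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): If $0\neq X\subseteq P$, the inclusion $P\to G$ does not factor through $P/X$. So $h(P/X)<h_0$.

\noindent(2): For lines $P\subseteq P'$ and any torsion-free bimodule $B$, the restriction $\Hom(P',B)\to\Hom(P,B)$ is an injective map of finite-dimensional vector spaces. If $P$ is chosen so that the dimension is least, it is bijective for all $P'$, and so $\Hom(P,B)\cong\Hom(G,B)$. This gives the second assertion and, with $B=G$, the first one.
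\end{proof}

The property in the next statement is that of the torsion-free, almost torsion modules of \cite{AHL}; see also \cite{BCZ}.

\begin{proposition}\label{P:saturation}
Let $Y$ be a line of $G$. The lines containing $Y$ form a directed set, and their union $H$ is a brick. If $X$ is torsion-free, every non-zero morphism $H\to X$ is injective with torsion-free cokernel. The trace of $H$ in $X$ belongs to $\Add H$, and the quotient of $X$ by it is torsion-free.
\end{proposition}

\begin{proof}
A finite-dimensional submodule $P$ of $G$ containing $Y$ is a line if and only if $P/Y$ is torsion. So these lines are closed under sums.

A non-zero morphism $H\to X$ is injective by (\ref{L:lines})(1), and we regard it as an inclusion. Suppose that $Z\subseteq X/H$ is torsion. Choose a finite-dimensional $X'\subseteq X$ which maps onto $Z$ and such that $P=X'\cap H$ is a line containing $Y$. The restriction $\Hom(X',G)\to\Hom(P,G)$ is injective, and $h(X')\geq h_0$ because $X'$ is non-zero and torsion-free. So the restriction is bijective, and the inclusion of $P$ extends to some $g:X'\to G$. Since $g(X')/P$ is torsion, $g(X')\subseteq H$. Now $g$ and the identity of $H$ define a retraction $X'+H\to H$. Hence $Z$ embeds in $X$, and $Z=0$.

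If $f$ is a non-zero endomorphism of $H$, then $P/f(Y)$ is torsion for every line $P\supseteq f(Y)$. So $\Coker f$ is a union of torsion modules. It is also torsion-free, so it is zero, and $H$ is a brick.

Finally, by Zorn's lemma, there is a maximal set $I$ of morphisms $H\to X$ such that $H^{(I)}\to X$ is injective with torsion-free cokernel. By what we have proved, a morphism $H\to X$ which is non-zero in this cokernel could be added to $I$. So the image of $H^{(I)}$ is the trace.
\end{proof}

\section{Bricks covered by lines}

In this section we assume that $\Lambda$ is not strictly wild.

\begin{proposition}\label{P:ext}
Let $H$ and $B$ be orthogonal curve bricks, and assume that $H$ is covered by lines. Then $\Ext^1(H,B)=0$.
\end{proposition}

\begin{proof}
Suppose first that $B$ is $H$-torsion-free. By (\ref{L:lines})(2), every sufficiently large line $P$ of $H$ belongs to $\Ort(B)$. Then $\Ext^1(P,B)=0$ by (\ref{P:orthogonal}), and we pass to the union using (\ref{E:tor}).

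Otherwise, $B$ has a non-zero $H$-torsion submodule, which belongs to $\Ort(H)$. So $B$ contains a simple object $S$ of the abelian length category $\Ort(H)$. Almost all fibres $B(\lambda)$ are then indecomposable objects of $\Ort(H)$, of the same dimension, which contain $S$. Join two simple objects of $\Ort(H)$ by an edge when there is a non-split extension between them. By (\ref{R:simplification}), this graph is locally finite. The composition factors of an indecomposable object span a connected subgraph. Hence there is a finite set $\mathcal S$ of simple objects such that almost all fibres of $B$ are filtered by $\mathcal S$.

Put $K=\End(B)$. We claim that a $\Lambda$-$K$-bimodule $N\neq0$, almost all of whose fibres are filtered by $\mathcal S$, is filtered by bimodules $S'\otimes_kK$ with $S'\in\mathcal S$. Indeed, some $S'\in\mathcal S$ embeds in infinitely many fibres, so there is a non-zero morphism of bimodules $S'\otimes_kK\to N$. On almost all fibres it is non-zero, hence injective with cokernel filtered by $\mathcal S$. The claim follows by induction on $\dim_KN$. Applying it to $B$, we obtain $\Ext^1(H,B)=0$ from (\ref{P:orthogonal}) and (\ref{R:endofinite})(2).
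\end{proof}

\begin{proposition}\label{P:recognition}
Let $G$ be a generic brick covered by lines. Let $N$ be a bimodule over a function field $K$ such that $\Hom(N,G)\neq0$ and almost all fibres of $N$ are $G$-torsion. Then $G$ is a curve brick, and $N$ has a non-zero quotient bimodule in $\Add G$. In particular, $\el(G)\leq\dim_KN$.
\end{proposition}

\begin{proof}
By (\ref{L:quotient}), we may replace $N$ by a quotient and assume that $N\in\Add B$, for a brick $B$ cogenerated by $G$. Since the fibres are torsion, (\ref{L:generic})(1) gives $\Hom(N,P)=0$ for every finite-dimensional $P\subseteq G$. Thus $B$ is not finite-dimensional, and it is a curve brick by (\ref{L:tsen}). We must show that $B\cong G$.

Assume the contrary. Then $\Hom(G,B)=0$, since otherwise some composition $G\to B\to G$ would be invertible. By (\ref{L:lines})(2), all sufficiently large lines $P$ of $G$ belong to $\Ort(B)$. For these lines, (\ref{P:orthogonal}) gives
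\begin{equation}\label{E:large}
\Ext^1(N,P)=0.
\end{equation}

Choose $x\in K\setminus k$ and view $N$ over $k(x)$. Almost all its fibres are still torsion. Take a finite-dimensional submodule $X$ with $Xk(x)=N$, and put $X_n=X+Xx+\dots+Xx^n$ and $M=\bigcup_nX_n$. The maps $X_n/X_{n-1}\to X_{n+1}/X_n$ induced by $x$ are surjective, so they are bijective for large $n$. For such $n$ and every $\lambda\in k$, multiplication by $x-\lambda$ gives a bijection $M/X_n\to M/X_{n+1}$, and therefore an exact sequence
\begin{equation}\label{E:rees}
0\longrightarrow X_n\xrightarrow{\ x-\lambda\ }X_{n+1}\longrightarrow M(\lambda)\longrightarrow0.
\end{equation}
Taking $M(\lambda)$ torsion, we see that the numbers $h(X_n)$ are bounded. Every finite-dimensional submodule of $N$ is contained in some $X_ng\cong X_n$, with $0\neq g\in k(x)$. It follows that $\Hom(N,G)$ is finite-dimensional over $\End(G)$. Enlarging $X$, we may therefore assume that a morphism $N\to G$ is determined by its restriction to $X$.

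Fix $0\neq f\in\Hom(N,G)$, an index $n$ for which (\ref{E:rees}) is exact, and a line $P\supseteq f(X_n)$ satisfying (\ref{E:large}). Define $f_\lambda\in\Hom(N,G)$ by $f_\lambda(v)=f(v(x-\lambda)^{-1})$. For almost all $\lambda$, we have $\Ext^1(M(\lambda),P)=0$ and $\Hom(M(\lambda),G)=0$. By the first equality, $f:X_n\to P$ extends along $x-\lambda$ to a morphism $X_{n+1}\to P$. By the second one, this extension is the restriction of $f_\lambda$.

As $\Hom(X_{n+1},P)$ is finite-dimensional over $k$, some non-trivial combination $\sum_\lambda c_\lambda f_\lambda$, with $c_\lambda\in k$, vanishes on $X$, hence on $N$. But it is the composition of $f$ with multiplication by $\sum_\lambda c_\lambda(x-\lambda)^{-1}$, a non-zero element of $k(x)$. So $f=0$, a contradiction.
\end{proof}

\section{Rationality and proof of the main theorem}

\begin{proposition}\label{P:induction}
If $\Lambda$ is not strictly wild, every generic brick $G$ is covered by lines and satisfies $\End(G)\cong k(x)$.
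\end{proposition}

\begin{proof}
We use induction on $d=\el(G)$, for all algebras which are not strictly wild at once. Put $D=\End(G)^{op}$.

\medskip
\noindent\emph{Step 1: $G$ is covered by lines.}
Let $H\subseteq G$ be as in (\ref{P:saturation}), and assume that $H\neq G$. Since $G$ is a brick, $\Hom(G,H)=0$. Take the trace of $H$ in $G$, then its trace in the quotient, and so on. These are subbimodules, so the process stops. By (\ref{P:saturation}), we get an exact sequence of $\Lambda$-$D$-bimodules
$$0\longrightarrow G'\longrightarrow G\longrightarrow N\longrightarrow0,$$
where $G'\neq0$ has a finite filtration by subbimodules with factors in $\Add H$, the module $N$ is torsion-free, and $\Hom(H,N)=0$. As $\Hom(G,H)=0$, we have $N\neq0$, and so $\el(H)<d$.

By (\ref{L:quotient}), there is a brick $B$, with $\el(B)<d$, which is a quotient of $N$ and is cogenerated by $N$. Since $B$ is a proper quotient of the brick $G$, we have $\Hom(B,G)=0$. Since $B$ is also torsion-free, it is not finite-dimensional. So it is a curve brick, by induction. Notice that $B$ and $H$ are orthogonal.

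We claim that $\Ext^1(B,H)=0$. If $H$ is finite-dimensional, this is (\ref{P:orthogonal}). Otherwise, the induction hypothesis shows that $H$ is a curve brick and that the curve brick $H^*$ over $\Lambda^{op}$ is covered by lines. Then $\Ext^1_{\Lambda^{op}}(H^*,B^*)=0$ by (\ref{P:ext}), which proves the claim. It follows that $\Ext^1(B,G')=0$, so a non-zero morphism $B\to N$ lifts to $G$. This contradicts $\Hom(B,G)=0$.

\medskip
\noindent\emph{Step 2: $G$ is a curve brick.}
Since $G$ is infinite-dimensional, there is some $x\in D\setminus k$, and it is transcendental over $k$. Choose lines $Y$ and $P$ with $Y+Yx\subseteq P$. The $\Lambda$-$k(x)$-bimodule $Pk(x)\subseteq G$ has the model $Pk[x]$. Its fibre at $\lambda$ is a quotient of $P/Y(x-\lambda)$, which is torsion by (\ref{L:lines})(1). So (\ref{P:recognition}) applies. From now on we write $K$ for the function field $D$.

\medskip
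\noindent\emph{Step 3: a family of lines of dimension less than $d$.}
Let $P$ be a line. If the multiplication $P\otimes_kK\to G$ is not injective, almost all fibres of its image $PK$ are proper quotients of $P$. They are torsion, so $PK=G$ by (\ref{P:recognition}). Thus the multiplication is injective or surjective. It is not bijective, because $G$ is indecomposable. So no line has dimension $d$.

Now let $P$ have least dimension among the lines of dimension greater than $d$, and consider the exact sequence
\begin{equation}\label{E:kernel}
0\longrightarrow N\longrightarrow P\otimes_kK\longrightarrow G\longrightarrow0.
\end{equation}
For almost all $\lambda$, the fibre $N(\lambda)$ is a submodule of $P$ with quotient $G(\lambda)\in\Ort(G)$. By (\ref{P:orthogonal}), $h(N(\lambda))=h(P)=1$. So $N(\lambda)$ is a line, and the choice of $P$ gives $\dim_KN<d$.

By (\ref{L:quotient}) and (\ref{L:tsen}), there are a brick $B$ with $\Hom(B,P)\neq0$, a finite extension $L$ of $K$ containing $E=\End(B)$, and a surjection of $\Lambda$-$L$-bimodules $N\otimes_KL\to B\otimes_EL$. Every fibre of $B\otimes_EL$ has a non-zero morphism to $P$, while non-zero morphisms from the lines $N(\lambda)$ to $P$ are injective. Hence
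$$N\otimes_KL\cong B\otimes_EL.$$
Since $\el(B)<d$, the field $E$ is $k$ or a rational function field.

\medskip
\noindent\emph{Step 4: $K$ is rational.}
Let $U$ be the $E$-vector space of bimodule morphisms $B\to P\otimes_kE$. Then $U\otimes_EL$ is the space of bimodule morphisms $N\otimes_KL\to P\otimes_kL$, which is non-zero.

Suppose that $U=Eu$ is one-dimensional. From (\ref{E:kernel}) we get $(\Coker u)\otimes_EL\cong G\otimes_KL$. So $\Coker u$ is a $\Lambda$-$E$-bimodule of dimension $d$ in $\Add G$. By (\ref{R:endofinite})(3), it has the form $G\otimes_KV$ with $\dim_EV=1$. Thus $K$ embeds in $E$ over $k$, and $K$ is rational by L\"uroth's theorem.

Suppose that $\dim_EU\geq2$. For almost all $\lambda$, the line $Y=N(\lambda)\subseteq P$ then satisfies $\dim_k\Hom(Y,P)\geq2$. As $h(Y)=1$, this means that $Yx\subseteq P$ for some $x\in K\setminus k$. The morphism
$$Y\otimes_kk(x)\longrightarrow P\otimes_kk(x),\qquad y\otimes1\longmapsto yx\otimes1-y\otimes x,$$
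is injective, since it is a pencil with an injective member. So its cokernel $Q$ has dimension $\dim_kP-\dim_kY=d$ over $k(x)$. The multiplication induces a surjection $Q\otimes_{k(x)}K\to G$, which is bijective by dimensions. Since $G$ is indecomposable, $K=k(x)$.
\end{proof}

\noindent{\bf Proof of Theorem (\ref{T:main}):}
That (1) implies (2) is (\ref{P:induction}). If (2) holds, take a model of $G$ over $k[x]$ and localize it as in (\ref{L:criterion})(1). This gives (3). That (3) implies (1) is (\ref{L:criterion})(2). The assertion on strictly wild algebras follows from (\ref{L:wild}), since a finite-dimensional brick has endomorphism algebra $k$.
\hfill$\square$

\section{Families of bricks and brick-tame algebras}

In the next two statements, $\Lambda$ is not strictly wild. So its generic bricks are curve bricks covered by lines, and the same holds for $\Lambda^{op}$.

\begin{lemma}\label{L:blocks}
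If $H$ and $H'$ are non-isomorphic, generically orthogonal generic bricks, then $\Hom(H,H')=0=\Ext^1(H,H')$.
\end{lemma}

\begin{proof}
Suppose that $\Hom(H,H')\neq0$. By (\ref{P:recognition}), $H$ has a non-zero quotient bimodule in $\Add H'$. Applied to the duals, the same statement gives $\el(H)\leq\el(H')$. So that quotient is $H$ itself, and $H\cong H'$, a contradiction. By symmetry, $H$ and $H'$ are orthogonal, and we apply (\ref{P:ext}).
\end{proof}

\begin{proposition}\label{P:family}
Let $N$ be a bimodule over a function field $K$, not of the form $X\otimes_kK$, and suppose that some fibre of a model of $N$ is a brick. Then there is a generic brick $H$, with $\Ort(N)\subseteq\Ort(H)$, such that $N$ is filtered by bimodules $H\otimes_EL$, where $E=\End(H)$ and each $L$ is a finite extension of both $E$ and $K$. Consequently, for any cofinite set $U$ of points of the curve of $H$, almost all fibres of $N$ are filtered by modules $H(\mu)$ with $\mu\in U$.
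\end{proposition}

\begin{proof}
By (\ref{L:criterion})(3), $N$ is generically orthogonal to itself. We first show, by induction on the dimension, that any bimodule $N$ with this property has a filtration by subbimodules with factors in classes $\Add B_i$, where the $B_i$ are pairwise generically orthogonal generic bricks with $\Ort(N)\subseteq\Ort(B_i)$.

By (\ref{L:quotient}), there is a non-zero quotient bimodule $N/N_1\in\Add B$, with $B$ a brick cogenerated by $N$. Thus $\Ort(N)\subseteq\Ort(B)$. The brick $B$ is not finite-dimensional, since it would then be a quotient of almost all fibres of $N$, and these lie in $\Ort(B)$. For $X\in\Ort(N)$, we have $\Ext^1(N/N_1,X)=0$ by (\ref{P:orthogonal}), and so $X\in\Ort(N_1)$. It follows that $N$ is generically orthogonal to $N_1$ and to $B$. Hence almost all fibres of $N_1$ and of $B$ lie in $\Ort(N)\subseteq\Ort(N_1)$. So the induction hypothesis applies to $N_1$, and the bricks which it provides are generically orthogonal to $B$.

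By (\ref{L:blocks}) and (\ref{R:endofinite})(2), $N$ is a direct sum of pairwise orthogonal modules, each filtered by one class $\Add B_i$. These summands are fully invariant, so they are subbimodules. Since almost all fibres of $N$ are bricks, there is only one summand. The remaining assertions follow from (\ref{L:tsen}) and (\ref{N:fibres}).
\end{proof}

\noindent{\bf Proof of Theorem (\ref{T:fibre}):}
Apply (\ref{P:family}) to $G=M\otimes_\Gamma k(x)$. Each factor $H\otimes_EL$ is a finite direct sum of copies of $H$, which gives the filtration.

Suppose that the fibres $H(\mu)$, for $\mu$ in a cofinite set $U$, are pairwise orthogonal bricks with no extensions between distinct ones. An indecomposable module filtered by them involves only one $\mu$, and it is a brick only if it is $H(\mu)$. Since almost all fibres of $G$ are bricks, we get $\dim_{k(x)}G=\el(H)$. So there is a single factor $H\otimes_EL$, and $G\cong H$.

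If $\Lambda$ is tame, almost all indecomposable modules of a given dimension are isomorphic to their Auslander--Reiten translates, by \cite[Theorem D]{CB1}. So $\tau H(\mu)\cong H(\mu)$ for almost all $\mu$. For distinct $\mu,\mu'$ outside a finite set, we obtain $\Hom(H(\mu'),\tau H(\mu))=0$, and hence $\Ext^1(H(\mu),H(\mu'))=0$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary (\ref{C:tame}):}
Let $\mathcal B_d$ be the open set of bricks in the variety of $d$-dimensional $\Lambda$-modules. Its $\mathrm{GL}_d$-orbits all have dimension $d^2-1$, so they are closed in $\mathcal B_d$. A stable constructible subset with infinitely many orbits contains an irreducible curve meeting infinitely many orbits, and in a component of dimension $d^2$ such a curve meets almost all orbits. Thus $\Lambda$ is brick-tame if and only if $\dim\mathcal B_d\leq d^2$ for all $d$.

A strictly wild algebra has a two-parameter family of pairwise non-isomorphic bricks. By (\ref{L:wild}), applied to the function fields of plane curves, it also has infinitely many generic bricks of one endolength. So both conditions fail for it, and we may assume that $\Lambda$ is not strictly wild.

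Suppose that $\Lambda$ is brick-tame. Take bimodules $N_1,\dots,N_s$ over function fields, each having infinitely many non-isomorphic bricks among its fibres, whose fibres include almost all bricks of dimension $d$. Let $H_j$ be the generic brick given by (\ref{P:family}) for $N_j$. A generic brick $H$ of endolength $d$ shares infinitely many fibres with some $N_j$. By (\ref{L:generic})(2), $\Hom(H,N_j)\neq0$, so $\Hom(H,H_j)\neq0$. By (\ref{L:criterion})(3), a common fibre lies in $\Ort(N_j)\subseteq\Ort(H_j)$. Now (\ref{L:blocks}) gives $H\cong H_j$.

Conversely, let $H_1,\dots,H_r$ be the generic bricks of endolength at most $d$. Choose for each $H_i$ a model over a curve $U_i$ so small that, for every $j$,
\begin{equation}\label{E:choice}
\hbox{if $\Hom(H_i(\mu),H_j)=0$ for almost all $\mu$, then this holds for all $\mu\in U_i$.}
\end{equation}
By (\ref{L:generic})(1), the condition $\Hom(H_i,X)=0$ means that $\Hom(H_i(\mu),X)=0$ for some $\mu$, so it is open in $X$. Hence the following sets are locally closed:
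$$\mathcal W_i=\{(X,\mu)\in\mathcal B_d\times U_i\mid\Hom(H_i,X)=0,\ \Hom(H_i(\mu),X)\neq0\}.$$

Their images in $\mathcal B_d$ contain almost all orbits. Otherwise, the complement contains a curve meeting infinitely many orbits. Its normalization defines a bimodule $N$ to which (\ref{P:family}) applies, and which is filtered by some $H_i$. Almost all fibres of $N$ lie in $\Ort(H_i)$ and contain some $H_i(\mu)$ with $\mu\in U_i$. This is a contradiction.

Next, each fibre of $\mathcal W_i\to U_i$ consists of finitely many orbits. Otherwise, a curve in the fibre over $\mu$ gives in the same way a bimodule $N$, filtered by some $H_j$, with $\Hom(H_i(\mu),N)\neq0$. Thus $\Hom(H_i(\mu),H_j)\neq0$. On the other hand, $\Hom(H_i,X)=0$ for a fibre $X$ of $N$. Using (\ref{L:generic})(1) twice, we get $\Hom(H_i(\mu'),N)=0$ for almost all $\mu'$. Since $H_j$ embeds in $N$, this contradicts (\ref{E:choice}).

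It follows that $\dim\mathcal W_i\leq d^2$ for all $i$, and so $\dim\mathcal B_d\leq d^2$.
\hfill$\square$

\begin{example}\label{E:twist}
The filtration in Theorem (\ref{T:fibre}) can be non-trivial, even over a brick-tame algebra. Let $\Lambda$ be given by arrows $a,b:1\to2$ and a loop $\epsilon$ at each vertex, with the relations
$$\epsilon^2=0,\qquad a\epsilon=\epsilon a,\qquad b\epsilon=\epsilon(a+b).$$
A module on which $a$ is invertible amounts to a vector space with operators $z=a^{-1}b$ and $\epsilon$ such that $\epsilon^2=0$ and $z\epsilon=\epsilon(z+1)$. Define $M$ over $k[x]$ by
$$z=\begin{pmatrix}x&0\\0&x+1\end{pmatrix},\qquad\epsilon=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
All fibres $M(\lambda)$ are bricks. Put $G=M\otimes_{k[x]}k(x)$. Both $\epsilon G$ and $G/\epsilon G$ are isomorphic to the generic Kronecker module. So $\End(G)=k(x)\oplus J$, where $J=\Hom(G/\epsilon G,\epsilon G)$ is a non-zero ideal with $J^2=0$. Thus $G$ is a generic module of endolength $4$, with realization $M$, and it is not a brick.

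To see that $\Lambda$ is brick-tame, let $X$ be a finite-dimensional brick with $\epsilon X\neq0$. Then $\Hom(X/\epsilon X,\Ker\epsilon)=0$. The Kronecker modules $X/\Ker\epsilon$ and $\epsilon X$ differ by the automorphism $b\mapsto a+b$, which fixes every indecomposable on which $a$ is not invertible. They have no common direct summand, so $a$ is invertible on both, and they are regular. Consequently, $X/\epsilon X$ has no preprojective summand and $\Ker\epsilon$ has no preinjective summand. These two modules have the same dimension vector, so they are regular. Their components in the tube where $a$ is singular are both isomorphic to that of $\Ker\epsilon/\epsilon X$, so they vanish. Thus $a$ is invertible on $X$. The nilpotent part of $z$ commutes with $\epsilon$, so $z$ is diagonalizable, and $X\cong M(\lambda)$ for some $\lambda$. The remaining bricks are those of the Kronecker algebra.
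\end{example}

\begin{remark}
That $k$ is algebraically closed is used in an essential way in Step 2 of (\ref{P:induction}), to find a transcendental endomorphism, and we make no claim over other fields. Our results describe the generic bricks of an algebra, but they do not decide whether an algebra with infinitely many finite-dimensional bricks must have one, as conjectured by Mousavand and Paquette.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHL} L. Angeleri H\"ugel, I. Herzog, R. Laking, \emph{Simples in a cotilting heart}, Math. Z. 307 (2024).

\bibitem{As} S. Asai, \emph{Semibricks}, Int. Math. Res. Not. 2020, no. 16, 4993--5054.

\bibitem{BCZ} E. Barnard, A. Carroll, S. Zhu, \emph{Minimal inclusions of torsion classes}, Algebr. Comb. 2 (2019), 879--901.

\bibitem{BPS} R. Bautista, E. P\'erez, L. Salmer\'on, \emph{On generic bricks over tame algebras}, arXiv:2408.16127.

\bibitem{BD} L. Bodnarchuk, Yu. Drozd, \emph{One class of wild but brick-tame matrix problems}, J. Algebra 323 (2010), 3004--3019.

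\bibitem{CC} A. Carroll, C. Chindris, \emph{Moduli spaces of modules of Schur-tame algebras}, Algebr. Represent. Theory 18 (2015), 961--976.

\bibitem{CB1} W. Crawley-Boevey, \emph{On tame algebras and bocses}, Proc. London Math. Soc. 56 (1988), 451--483.

\bibitem{CB2} W. Crawley-Boevey, \emph{Tame algebras and generic modules}, Proc. London Math. Soc. 63 (1991), 241--265.

\bibitem{CB3} W. Crawley-Boevey, \emph{Modules of finite length over their endomorphism rings}, in: Representations of Algebras and Related Topics, London Math. Soc. Lecture Note Ser. 168 (1992), 127--184.

\bibitem{D} Yu. Drozd, \emph{Tame and wild matrix problems}, in: Representation Theory II, Lecture Notes in Math. 832 (1980), 242--258.

\bibitem{MP1} K. Mousavand, C. Paquette, \emph{Biserial algebras and generic bricks}, Math. Z. (2025).

\bibitem{MP2} K. Mousavand, C. Paquette, \emph{On the bricks (Schur representations) of finite dimensional algebras}, arXiv:2508.11789.

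\bibitem{MP3} K. Mousavand, C. Paquette, \emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem{R1} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra 41 (1976), 269--302.

\bibitem{R2} C. M. Ringel, \emph{The spectrum of a finite dimensional algebra}, in: Ring Theory (Antwerp, 1978), Lecture Notes in Pure and Appl. Math. 51, Dekker (1979), 535--597.

\bibitem{R3} C. M. Ringel, \emph{Infinite dimensional representations of finite dimensional hereditary algebras}, Symposia Math. 23 (1979), 321--412.

\bibitem{S} K. Schlegel, \emph{Infinite $\tau$-tilting theory}, arXiv:2606.23297.

\end{thebibliography}

\end{document}
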